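\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\Fol}{Fol}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Dih}{Dih}
\DeclareMathOperator{\Tet}{Tet}
\DeclareMathOperator{\Wr}{Wr}
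\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title[Foliations of degree zero on rational homogeneous varieties]{Codimension-one foliations of degree zero on rational homogeneous varieties of any Picard number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the irreducible components of the space of codimension-one foliations of degree zero on every rational homogeneous variety of dimension at least three. There is one logarithmic component for each partition of the set of marked nodes of the Dynkin diagram. The other components are read off from the edges joining marked nodes, and their general members are pullbacks of three explicit foliations on fourfolds. This extends Kuster's classification for adjoint varieties. It includes the classification of codimension-one foliations with trivial canonical bundle on all complete flag varieties.
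\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A codimension-one foliation $\F$ on a complex projective manifold $X$ is given by a line bundle $N_\F$ and a section $\omega$ of $\Omega^1_X\otimes N_\F$, taken up to a scalar, such that $\omega\wedge d\omega=0$ and the zero set $\Sing(\F)$ of $\omega$ contains no divisor. The foliations with $N_\F=N$ form a locally closed subset
\[
\Fol(X,N)\subset \PP H^0(X,\Omega^1_X\otimes N),
\]
and a basic problem is to list its irreducible components. On $\PP^n$ this was done by Jouanolou \cite{Jou} in degree at most one and by Cerveau and Lins Neto \cite{CLN} in degree two. Loray, Pereira and Touzet \cite{LPT13} solved it for foliations with trivial canonical bundle on Fano threefolds of Picard number one.

Benedetti, Faenzi and Muniz \cite{BFM} took up the problem on rational homogeneous varieties. They showed that on several cominuscule Grassmannians the foliations of smallest degree are the pencils of hyperplane sections, and Benedetti, Kuster and Muniz \cite{BKM} extended this to all cominuscule Grassmannians. In higher Picard number one uses the following notion, due to Kuster \cite{Kus}.

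\begin{definition}
The \emph{degree} of $\F$ with respect to a dominating family of rational curves is $-\infty$ if the general member $C$ is tangent to $\F$. Otherwise it is the number $N_\F\cdot C-2$ of tangencies of $\F$ with $C$.
\end{definition}

Let $X=G/P$, with $G$ semisimple, and let $I$ be the set of marked nodes of the Dynkin diagram. The group $\Pic(X)$ has a basis $(h_i)_{i\in I}$ of nef classes, dual to the classes of lines. Put $h_J=\sum_{j\in J}h_j$. We say that $\F$ has \emph{degree zero} if it has degree zero with respect to every family of lines. This amounts to $N_\F=\OO_X(2h_I)$. Among the foliations that are not pulled back under a projection $G/P\to G/P'$, these have the most positive anticanonical class (see Section \ref{S:lines}).

Kuster \cite{Kus} classified the foliations of degree zero on adjoint varieties. In Picard number one they are pencils of hyperplane sections. On a smooth hyperplane section of $\PP^n\times\PP^n$ they form two logarithmic components, and for $n=2$ there is a third component, which comes from an action of the affine group. We give the classification for every $G/P$. Call a set $\Sigma$ of at least two nodes a \emph{star} if one of its nodes, the \emph{center}, is adjacent to all the others.

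\begin{theorem}\label{T:main}
Let $X=G/P$ be a rational homogeneous variety of dimension at least three, with set of marked nodes $I$. The following is a list, without repetitions, of the irreducible components of the space $\Fol(X,2h_I)$ of foliations of degree zero.
\begin{enumerate}
\item One component $\Log(\pi)$ for each partition $\pi$ of $I$. Its general member is defined by
\[
\sum_{J\in\pi}\lambda_J\,d\log(f_J/g_J),\qquad \lambda_J\in\C,\quad f_J,g_J\in H^0(X,\OO_X(h_J)).
\]
\item Two components $\Aff_1(\Sigma)$ and $\Aff_2(\Sigma)$ for each star $\Sigma\subsetneq I$, and one component $\Aff_1(I)=\Aff_2(I)$ if $I$ is a star.
\item One component $\Dih(\Sigma)$ for each pair $\Sigma\subset I$ of nodes joined by a triple edge.
\item One component $\Tet$ if $I$ consists of two nodes joined by a double or triple edge.
\end{enumerate}
In particular, all components are logarithmic if and only if no two marked nodes are adjacent.
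\end{theorem}

The foliations outside the logarithmic components come from three models. For binary quadratic forms $x(z)=x_0z_0^2+2x_1z_0z_1+x_2z_1^2$ and $y(z)$, put
\[
\delta(x)=x_1^2-x_0x_2,\qquad \langle x,y\rangle=x_0y_2-2x_1y_1+x_2y_0 .
\]
The threefold $\mathbb F=\{\langle x,y\rangle=0\}\subset\PP^2\times\PP^2$ is the adjoint variety of $\mathfrak{sl}(3)$. On $\mathbb F\times\PP^1$ consider
\[
\Phi_1=\frac{(z_0\delta(x)+z_1x_0^2)\,y_0^2}{(z_0\delta(y)-z_1y_0^2)\,x_0^2},\qquad
\Phi_2=\frac{\delta(x)\,y(z)^2}{\delta(y)\,x(z)^2}.
\]
Next, view $\Sp_4/B$ as the variety of pointed lines in the space $\PP^3$ of binary cubics that are isotropic for the $\SL_2$-invariant symplectic form. The discriminant $\Delta$ restricts to a binary quartic on each line. Let $\iota_2,\iota_3$ be the invariants of this quartic, of degrees two and three, and $\He$ its Hessian. Evaluation at the marked point gives a rational function
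\[
\Phi_3=\He^3/(\iota_3\Delta^3).
\]

\begin{theorem}\label{T:models}
A foliation of degree zero on $G/P$ either belongs to some $\Log(\pi)$, or has a first integral $\Phi_k\circ\psi$, where $\psi$ is a rational map to $\mathbb F\times\PP^1$ (for $k=1,2$) or to $\Sp_4/B$ (for $k=3$).
\end{theorem}

The maps $\psi$ need not be dominant. They are described in Section \ref{S:exc}. On a complete flag variety we have $-K_{G/B}=2h_I$, and we obtain the following.

\begin{corollary}
Theorem \ref{T:main} lists the components of the space of codimension-one foliations with trivial canonical bundle on $G/B$. For $G$ of type $A_2$, $B_2$, $G_2$, $A_3$, $F_4$, $E_8$ their number is $3$, $4$, $5$, $10$, $25$, $4170$, respectively. For type $A_n$ with $n\ge4$, it is the $n$-th Bell number plus $4n-6$.
\end{corollary}

Each family of lines gives $\F$ a transversely projective structure. The idea of comparing these structures is used in \cite{Kus} for hyperplane sections of $\PP^n\times\PP^n$, and it rests on \cite[Lemma 2.20]{CLLPT}. It disposes of the foliations with no rational first integral; compare \cite[Theorem C]{LPT20}. Most of our work concerns first integrals with three non-reduced fibers. As in Halphen's theorem \cite[Theorem 3.3]{LPT13}, these are governed by the finite subgroups of $\operatorname{PGL}_2$. Here the Cartan matrix decides which subgroups occur.

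Sections \ref{S:fol} and \ref{S:hom} collect what we need on foliations and on homogeneous varieties. Section \ref{S:zero} divides the foliations of degree zero into logarithmic and exceptional ones. Section \ref{S:exc} classifies the latter and proves Theorem \ref{T:models}. Theorem \ref{T:main} is proved in Section \ref{S:comp}. We work over $\C$, and spaces of foliations carry their reduced structure.

\section{Foliations and transverse structures}\label{S:fol}

\subsection{Transversely projective structures}\label{S:proj}
A \emph{transversely projective structure} for $\F$ on a dense Zariski open subset of $X\setminus\Sing(\F)$ is an atlas of local submersive first integrals with values in $\PP^1$, called \emph{charts}, which differ by M\"obius transformations. For a rational vector field $v$ generically transverse to $\F$, the function
\[
S_v(\varphi)=\frac{v^3\varphi}{v\varphi}-\frac32\Big(\frac{v^2\varphi}{v\varphi}\Big)^2
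\]
does not depend on the chart $\varphi$. We call the structure \emph{rational} if these functions are rational.

A \emph{basic quadratic differential} is a rational section of $N_\F^{-2}$ that is locally of the form $a(\varphi)\,d\varphi^2$, with $\varphi$ a first integral. The quotient of two of them is constant along the leaves. Write $\{\varphi,\varphi'\}$ for the Schwarzian derivative of $\varphi$ with respect to $\varphi'$. By the chain rule
\[
S_v(\varphi)-S_v(\varphi')=\{\varphi,\varphi'\}\,(v\varphi')^2,
\]
two rational structures with charts $\varphi,\varphi'$ give a basic quadratic differential $\{\varphi,\varphi'\}\,(d\varphi')^2$. It vanishes exactly when the structures agree. Conversely, if $q\ne0$ is basic, the local primitives $w$ of $\sqrt q$ are charts of a rational structure, because $(vw)^2$ is rational.

\subsection{First integrals and Galois covers}\label{S:galois}
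If $X$ is rational and $\F$ has a non-constant rational first integral, then the field of rational first integrals is $\C(f)$ for some $f\colon X\dashrightarrow\PP^1$. We call $f$ \emph{primitive}.

We use the classical list of Galois covers $\PP^1\to\PP^1$. A non-trivial one is either cyclic of degree $d$, with ramification indices $(d,d)$, or has three branch points. In the second case the indices are $(2,2,c)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$, and the degree is $2c$, $12$, $24$ or $60$, respectively.

\section{Rational homogeneous varieties}\label{S:hom}

\subsection{Lines and Schubert surfaces}\label{S:lines}
Let $G$ be semisimple and simply connected. For a set $J$ of nodes, let $X_J$ be the homogeneous variety whose marked nodes are those of $J$. We pull sections and sheaves back to $G/B$ without changing notation, and write $H^0(\lambda)=H^0(G/B,\OO(\lambda))$. The effective classes are the non-negative combinations of the $h_i$. Hence a nonzero section of $h_i$ defines a prime divisor. Sections are \emph{coprime} if their common zero set contains no divisor.

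An \emph{$i$-line} is a fiber of the $\PP^1$-bundle on $G/B$ that forgets the node $i$, or the image of such a fiber in $X_J$ when $i\in J$. The class $h_j$ has degree $\delta_{ij}$ on it. The relative tangent bundle has class
\[
\alpha_i=2h_i-\sum_{j\ne i}m_{ij}h_j .
\]
Here $m_{ij}=0$ if $i$ and $j$ are not adjacent. For adjacent nodes $m_{ij}=1$, unless $i$ is long and $j$ is short, in which case $m_{ij}$ is the multiplicity of the edge.

For $i\neq j$, let $S_{ij}\subset G/B$ be the union of the $j$-lines that meet a given $i$-line. This is a smooth ruled surface on which $h_i$ is the class of a ruling, and $h_k$ is trivial for $k\ne i,j$. If $m_{ji}=1$, its image in $X_j$ is a plane, and the rulings become the lines through a point.

The $i$-lines and the surfaces $S_{ij}$ are the translates of the Schubert curves and surfaces. Effective cycles of dimension one or two are non-negative combinations of them. A \emph{general} line or surface means a general translate, and we apply Kleiman's transversality theorem \cite{Kle} to these without further mention. In particular, every prime divisor meets the general $i$-line for some $i$, and every subvariety of codimension two meets the general $S_{ij}$ for some $i,j$.

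Let $\F$ be a foliation on $X_I$, and suppose that a general line $C$ of class dual to $h_i$ is tangent to $\F$. Then $N_\F|_C$ is flat, by Bott's partial connection, so $N_\F\cdot C=0$. Thus $N_\F$ is trivial on the fibers of $X_I\to X_{I\setminus\{i\}}$. These fibers carry no holomorphic $1$-form, so $\F$ is a pullback. If $C$ is not tangent to $\F$, then $N_\F\cdot C\geq 2$. This justifies the remarks on degree zero made in the introduction.

\begin{lemma}\label{L:normal}
The divisor of a nonzero section of $h_i$ is normal.
\end{lemma}

\begin{proof}
The non-normal members of $|h_i|$ form a closed $G$-stable set. If it were non-empty, it would contain the unique $B$-fixed point. That point is a Schubert divisor, which is normal by \cite{RR}.
\end{proof}

\begin{lemma}\label{L:trivial}
Let $E$ be a reflexive sheaf on $G/B$ that is trivial on the general $i$-line for every $i$. If $c_2(E)\cdot S_{ij}\le0$ for all $i\ne j$, then $E$ is trivial.
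\end{lemma}

\begin{proof}
Let $n=\dim G/B$ and let $A$ be ample. We have $c_1(E)=0$, and subsheaves of $E$ have non-positive degree on the general $i$-lines. So $E$ is slope semistable. Bogomolov's inequality and the hypothesis give $c_2(E)\cdot A^{n-2}=0$. By \cite[Theorem 2]{Sim}, a semistable reflexive sheaf with $c_1=0$ and $c_2\cdot A^{n-2}=0$ is an iterated extension of stable vector bundles with vanishing Chern classes. These bundles are flat by \cite{UY}. Since $G/B$ is simply connected and $H^1(\OO)=0$, the sheaf $E$ is trivial.
\end{proof}

\subsection{Wronskians of linear systems}
Fix a node $a$. For $s,s'\in H^0(h_a)$, the restriction of $s\,ds'-s'\,ds$ to the $a$-lines is a section
\[
\Wr(s,s')\in H^0(2h_a-\alpha_a)=H^0\Big(\sum_j m_{aj}h_j\Big).
\]
The Wronskians of a linear system all vanish on an $a$-line exactly when the system has a base point on that line.

We call a neighbor $c$ of $a$ a \emph{tail} if $m_{ca}=1$ and, once $a$ is deleted, the connected component of $c$ is a simply laced chain $c_1,\dots,c_{k-1}=c$. In this situation put $V=H^0(h_{c_1})$. The map $X_{\{a,c_1\}}\to X_a$ is a $\PP^{k-1}$-bundle, and the direct image of $\OO(h_{c_1})$ is a bundle $\cS$ of rank $k$ generated by $H^0(\cS)=V$. Thus $X_a$ parametrizes certain $k$-dimensional subspaces $\Lambda\subset V^*$.

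On $G/B$ the bundle $\cS$ is filtered by line bundles of classes
\[
h_{c_1},\quad h_{c_2}-h_{c_1},\quad\dots,\quad h_a-h_c,
\]
the last of which is a subbundle. Hence $\det\cS=\OO(h_a)$, and $\bigwedge^{k-1}\cS$ is the direct image of $\OO(h_c)$ on $X_a$. The only surfaces not contracted in $X_a$ are the $S_{ba}$ with $b$ adjacent to $a$. So the filtration gives
\begin{equation}\label{E:c2}
c_2(\cS)\cdot S_{ca}=1,\qquad c_2(\cS)\cdot S_{ij}=0\quad\text{for }(i,j)\ne(c,a).
\end{equation}
A nonzero $H\in H^0(h_c)=H^0(\bigwedge^{k-1}\cS)$ defines a map $H\wedge\colon\cS\to\OO(h_a)$. Its image is $\mathcal I_Z(h_a)$, where $Z$ is the zero scheme of $H$ as a section of $\bigwedge^{k-1}\cS$. On the subbundle $\OO(h_a-h_c)$ this map is multiplication by $H\in H^0(h_c)$. The scheme $Z$ comes from $X_a$ and lies in the prime divisor $\{H=0\}$, which does not. So $Z$ has codimension at least two.

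\begin{proposition}\label{P:tail}
Let $c$ be a tail at $a$.
\begin{enumerate}
\item Suppose that the Wronskians of a subspace $U\subset H^0(h_a)$ have greatest common divisor $H\in H^0(h_c)$. Then $H=\sigma_1\wedge\dots\wedge\sigma_{k-1}$ with $\sigma_r\in V$, the scheme $Z$ is integral, and
\[
U\subset H^0(\mathcal I_Z(h_a))=H\wedge V .
\]
\item If $H=\sigma_1\wedge\dots\wedge\sigma_{k-1}\ne0$, then $H$ divides the Wronskians of $H\wedge V$. For general $\sigma_r$, it is the greatest common divisor of the Wronskians of three general elements of $H\wedge V$.
\end{enumerate}
Moreover, for any node $a$, three general elements of $H^0(h_a)$ have coprime Wronskians.
\end{proposition}

\begin{proof}
(1) On a general $S_{ca}$ the section $H$ vanishes along one ruling, so $U$ has a base point $o$ on this ruling. The quotients $\Wr(s,s')/H$ are coprime and have degree zero on the rulings. Hence one of them is nonzero at $o$. Every element of $U$, and so every Wronskian, vanishes on the whole fiber of $G/B\to X_a$ through $o$. This fiber is irreducible, so $H$ vanishes on it, which means that $o\in Z$. Therefore $Z$ has a component $Z_0$ of codimension two that lies in the base locus of $U$ and satisfies $Z_0\cdot S_{ca}\ge1$.

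Let $\cH$ be the kernel of $\cS\to\OO(h_a)$, a reflexive sheaf coming from $X_a$. On a general $a$-line $H$ is nonzero. There $\cH$ is isomorphic to $\cS/\OO(h_a-h_c)$, which is trivial on that line. We have $c_2(\cH)=c_2(\cS)-[Z]$, where $[Z]$ is the codimension-two cycle of $Z$. By \eqref{E:c2} and Lemma \ref{L:trivial}, $\cH$ is trivial. A basis of $H^0(\cH)$ gives the $\sigma_r$.

Now $[Z]=c_2(\cS)$, so $[Z]=Z_0$ as cycles by \eqref{E:c2}. The resolution
\[
0\to\OO^{k-1}\to\cS\to\mathcal I_Z(h_a)\to0
\]
shows that $Z$ is Cohen--Macaulay of pure codimension two. Hence $Z=Z_0$, and $U\subset H^0(\mathcal I_Z(h_a))$. This space equals $H\wedge V$ because $H^1(\OO)=0$.

(2) On an $a$-line contained in $\{H=0\}$, the $\sigma_r$ are linearly dependent in the trivial bundle $\cS/\OO(h_a-h_c)$. So some non-trivial combination of them is a section of $\OO(h_a-h_c)$, which has degree one on the line. Its zero is a base point of $H\wedge V$. Thus $H$ divides the Wronskians.

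For general $\sigma_r$ we have $[Z]=c_2(\cS)$. So $Z$ misses the general $S_{ba}$ for $b\ne c$, and meets the general $S_{ca}$ in one reduced point. The system $H\wedge V$ generates $\mathcal I_Z(h_a)$. Its Wronskians therefore have no common zero on $S_{ba}$, and on $S_{ca}$ their common zeros form a single ruling. Two members that are local coordinates at the point $Z\cap S_{ca}$ have a Wronskian of order one along this ruling. Hence $H$ is the greatest common divisor for the whole system.

To pass to three elements, choose $s,s'$ with $\Wr(s,s')\ne0$, and let $D$ be a prime factor of $\Wr(s,s')/H$. Since
\[
s\Wr(t,t')=t\Wr(s,t')-t'\Wr(s,t)
\]
and $D$ does not divide $s$, it does not divide $\Wr(s,t)/H$ for general $t$. The same argument, applied to the base point free system $H^0(h_a)$, proves the last assertion.
\end{proof}

Let $W\subset V^*$ be the common kernel of the $\sigma_r$. The map given by sections $H\wedge s_0,\dots,H\wedge s_m$ is
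\begin{equation}\label{E:geom}
X_a\dashrightarrow\PP^m,\qquad \Lambda\longmapsto s(\Lambda\cap W),\qquad s=(s_0,\dots,s_m).
\end{equation}

\subsection{Root vectors}
By a long (or short) root vector we mean any element of $\g=\operatorname{Lie}(G)$ conjugate to one.

\begin{lemma}\label{L:cone}
Let $\g$ be of type $G_2$ or $F_4$. A closed $G$-stable cone in $\g$ that contains no short root vector consists of $0$ and long root vectors.
\end{lemma}

\begin{proof}
The long root vectors form the minimal nilpotent orbit, of dimension $6$ or $16$. Every other nonzero nilpotent orbit has the short root vectors in its closure \cite[Chapter 13]{Car}. If the cone contained a non-nilpotent element, it would contain a semisimple orbit of dimension at least $10$ or $30$. It would then meet the nilpotent cone, of codimension $2$ or $4$, in dimension greater than $6$ or $16$. This is impossible.
\end{proof}

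\section{Foliations of degree zero}\label{S:zero}

From now on $X=X_I$, and $\F\in\Fol(X,2h_I)$ is defined by $\omega$.

\subsection{The structures induced by the lines}
For $i\in I$, the restriction of $\omega$ to the $i$-lines of $G/B$ is a section
\[
\omega_i\in H^0(2h_I-\alpha_i).
\]
It is nonzero by Section \ref{S:lines}, and it has degree zero on the $i$-lines. Conversely, if an integrable section of $\Omega^1_X(2h_I)$ has $\omega_i\ne0$ for all $i\in I$, then it vanishes nowhere on the general lines. So it has no divisorial zeros.

\begin{lemma}\label{L:structure}
For each $i\in I$ there is a rational transversely projective structure $\cP_i$ for $\F$, defined on an open set $U_i$ that contains the general $i$-line, whose charts restrict to M\"obius coordinates on that line.
\end{lemma}

\begin{proof}
The open set $\widetilde U_i=\{\omega_i\ne0\}\subset G/B$ is a $\PP^1$-bundle whose fibers are everywhere transverse to the foliation. It is therefore flat, and the local projections along the leaves onto a fiber form a transversely projective structure. Let $U_i$ be the image of $\widetilde U_i$ in $X$. A chart at a point over $o\in U_i$ is the pullback of a germ of first integral at $o$. The class of this germ modulo M\"obius transformations is locally constant on the fiber of $\widetilde U_i\to U_i$, and this fiber is connected. So the structure descends. It is rational because the $3$-jet of a first integral is determined algebraically by $\omega$ and by its restriction to a transverse line.
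\end{proof}

We denote charts of $\cP_i$ by $\varphi_i$, and put $q_{ij}=\{\varphi_i,\varphi_j\}\,d\varphi_j^2$.

\subsection{Logarithmic foliations}\label{S:log}
Let $\pi$ be a partition of $I$. For each $J\in\pi$ choose independent sections $f_J,g_J\in H^0(h_J)$, a nonzero quadratic form $F_J$ in $f_J,g_J$, and a scalar $\lambda_J$, the $\lambda_J$ being not all zero. Put
\begin{equation}\label{E:log}
\eta=\sum_{J\in\pi}\lambda_J\frac{f_J\,dg_J-g_J\,df_J}{F_J},\qquad
\omega=\eta\prod_{J\in\pi}F_J\in H^0(\Omega_X^1(2h_I)).
\end{equation}
The form $\eta$ is closed. It is nonzero: if $\lambda_J\neq0$, it is nonzero on the general fiber of $X\to X_{I\setminus J}$. Up to scalars, the data range over a tower of projective bundles over a product of Grassmannians. So the classes $[\omega]$ form a closed irreducible set. We define $\Log(\pi)$ to be its intersection with $\Fol(X,2h_I)$, and call its members \emph{logarithmic}. For general data all $\omega_i$ are nonzero, so $\Log(\pi)$ is non-empty, with general member as in Theorem \ref{T:main}.

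Let $\F\in\Log(\pi)$ and $i\in J\in\pi$. On the general $i$-line, $\eta$ has either two simple poles with residues $\pm r_J$, or one double pole, in which case we set $r_J=0$. If $w$ is a local primitive of $\eta$, we may take
\begin{equation}\label{E:chart}
\varphi_i=\exp(w/r_J)\quad\text{if }r_J\ne0,\qquad \varphi_i=w\quad\text{if }r_J=0 .
\end{equation}

\begin{lemma}\label{L:closed}
$\F$ is logarithmic if and only if it is defined by a closed rational $1$-form without divisorial zeros.
\end{lemma}

\begin{proof}
One direction is clear from \eqref{E:log}. Let $\eta$ be such a form. Its polar divisor $D$ has class $2h_I$. On the general $i$-line, $\eta$ has two simple poles with residues $\pm r_i$, or a double pole with residue $r_i=0$. Partition $I$ according to the value of $r_i^2$.

Let $J$ be a block with value $r_J^2\ne0$. The sum of the components of $D$ with residue $r_J$ has degree one on the $i$-lines for $i\in J$, and degree zero on the others. So it is the divisor of some $f_J\in H^0(h_J)$. The residue $-r_J$ gives $g_J$ in the same way. The form $\eta-\sum r_J\,d\log(f_J/g_J)$ has no residues. It is exact because $X$ is simply connected. The polar divisor of its primitive has class $h_{J_0}$, where $J_0=\{i:r_i=0\}$. Thus $\eta$ has the form \eqref{E:log}.
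\end{proof}

\begin{definition}
$\F$ is \emph{exceptional} if it has a primitive rational first integral with at least three non-reduced fibers.
\end{definition}

\begin{proposition}\label{P:dichotomy}
A foliation of degree zero is either logarithmic or exceptional, and not both. If all the structures $\cP_i$ agree, it is logarithmic.
\end{proposition}

\begin{proof}
Suppose that the $\cP_i$ agree. The complement of $\bigcup U_i$ contains no divisor, so $\bigcup U_i$ is simply connected. A chart therefore continues to a submersion $\bigcup U_i\to\PP^1$, which extends to a rational function $\varphi$ on $X$. Lemma \ref{L:closed} applies to $d\varphi$.

Suppose next that $q=q_{ij}\ne0$ for some $i,j$, and that $\F$ has no rational first integral. Let $w$ be a local primitive of $\sqrt q$. By Section \ref{S:proj}, each $\{\varphi_k,w\}$ is constant. So $\varphi_k$ is a M\"obius function of $w$ or of some $e^{cw}$. In a suitable coordinate $z$ on the general $k$-line, $q$ is then a constant multiple of $dz^2$ or of $dz^2/z^2$. As this holds for all $k\in I$, the divisor of $q$ is $-2D$ with $D$ effective. Since $\Pic(X)$ is torsion-free, $q=\eta^2$ for a rational $1$-form $\eta$ without divisorial zeros. Locally $\eta=\pm dw$, so $\F$ is logarithmic.

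Finally, let $f$ be a primitive first integral. If its non-reduced fibers lie over $\{0,\infty\}$, then $df/f$ has no divisorial zeros. Conversely, a closed rational form defining $\F$ is $f^*\eta_0$ for a form $\eta_0$ on $\PP^1$. If it has no divisorial zeros, then $\eta_0$ has no zeros, hence at most two poles, and all non-reduced fibers lie over these poles.
\end{proof}

\section{Exceptional foliations}\label{S:exc}

In this section $\F$ is exceptional, with primitive first integral $f$.

\subsection{The possible ramification}\label{S:ram}
For $i\in I$, let $R_i\colon\PP^1\to\PP^1$ be the restriction of $f$ to an $i$-line on which $\omega_i\neq0$, and let $d_i$ be its degree. The function $\{\varphi_i,f\}$ is a rational first integral, so it lies in $\C(f)$. Hence all local inverses of $R_i$ have the same Schwarzian derivative, and they differ by M\"obius transformations. Thus \emph{$R_i$ is Galois}.

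Let $e_i(t)$ be the ramification index of $R_i$ over $t$. The line is transverse to all leaves. Therefore
\begin{equation}\label{E:mult}
\text{every component of $f^{-1}(t)$ of positive degree on the $i$-lines has multiplicity $e_i(t)$.}
\end{equation}
Put
\[
T_{ij}=\{t: e_i(t)\ne e_j(t)\},\qquad n_{ij}=\#R_j^{-1}(T_{ij}).
\]
On a $j$-line, $q_{ij}$ is the Schwarzian differential of $R_i^{-1}\circ R_j$. So it has exactly $n_{ij}$ poles. At a pole over $t$, in a local coordinate $z$,
\begin{equation}\label{E:exponent}
q_{ij}=\Big(\frac{1-\theta^2}{2z^2}+\cdots\Big)dz^2,\qquad \theta=e_j(t)/e_i(t).
\end{equation}
We call $\theta$ the \emph{exponent} of the pole. In particular, $\cP_i=\cP_j$ if and only if $e_i=e_j$. A triple will always denote the values of a function $e_i$ at three fixed points $t_1,t_2,t_3$, its other values being $1$.

\begin{lemma}\label{L:pairs}
If $e_i\ne e_j$, then $T=T_{ij}$ has at most two points, and one of the following holds.
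\begin{itemize}
\item[(C)] $|T|=2$, and $e_i=e_j=1$ outside $T$.
\item[(D)] $|T|=1$, and outside $T$ there are exactly two branch points, both of index $2$.
\item[(E)] The nodes are adjacent and, up to exchanging them, we are in one of the cases
\begin{itemize}
\item[(E1)] $e_i=(1,2,2)$ and $e_j=(2,1,2)$;
\item[(E2)] $e_i=(1,2,2)$ and $e_j=(2,3,2)$, with $m_{ij}=3$;
\item[(E3)] $e_i=(2,2,3)$ and $e_j=(3,2,3)$, with $m_{ij}\ge2$.
\end{itemize}
\end{itemize}
\end{lemma}

\begin{proof}
Let $D$ be a component of a fiber over $T$ that meets the general $j$-line. By \eqref{E:mult} it has degree zero on the $i$-lines, so on $G/B$ it is a union of $i$-lines. As $D$ is invariant, $\omega_i$ vanishes on it. The degree of $\omega_i$ on a $j$-line is $2+m_{ij}$. This gives the key inequality
\begin{equation}\label{E:key}
n_{ij}\le 2+m_{ij}.
\end{equation}
Put $\chi=2-|T|-\sum_{t\notin T}(1-1/e_i(t))$. The Riemann--Hurwitz formula gives
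\[
2-n_{ij}=d_j\chi,\qquad 2-n_{ji}=d_i\chi .
\]
If $\chi>0$, then $n_{ij}=n_{ji}=1$. So $T=\{t\}$ and $e_i(t)=d_i=d_j=e_j(t)$, which is absurd. If $\chi=0$, we get (C) or (D).

Let $\chi<0$. By \eqref{E:key} the nodes are adjacent, and we order them so that $m_{ji}=1$. Then $n_{ji}=3$ and
\[
d_j=(n_{ij}-2)\,d_i\le m_{ij}d_i\le3d_i .
\]
The Galois group of $R_i$ acts faithfully on the three points of $R_i^{-1}(T)$, so $d_i\in\{1,2,3,6\}$. We use the list in Section \ref{S:galois}.
\begin{itemize}
\item If $d_i=1$, then $R_j$ has three branch points. So $d_j\ge4$, which is too large.
\item If $d_i=3$, then $T=\{t_1\}$, $e_i=(1,3,3)$ and $e_j=(2,3,3)$. So $d_j=12$, which is too large.
\item If $d_i=6$, then $T=\{t_1\}$, $e_i=(2,2,3)$ and $e_j=(c,2,3)$. From $d_j\le18$ we get (E3).
\item If $d_i=2$, then $T=\{t_1,t_2\}$, $e_i=(1,2,2)$ and $e_j=(c,c',2)$ with $c\ne1$, $c'\ne2$. From $d_j\le6$ we get (E1) or (E2).\qedhere
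\end{itemize}
\end{proof}

\begin{proposition}\label{P:types}
There is a star $\Sigma=\{a\}\sqcup J\subset I$ with center $a$ such that, with $K=I\setminus\Sigma$, the functions $e_i$ are given by one row of the following table.
\[
\begin{array}{l|ccc|l}
\text{type}& e_a& e_j\ (j\in J)& e_k\ (k\in K)&\text{conditions}\\ \hline
\Aff_1(\Sigma)&(1,2,2)&(2,1,2)&(1,1,1)&\\
\Aff_2(\Sigma)&(1,2,2)&(2,1,2)&(2,2,2)&\\
\Dih(\Sigma)&(1,2,2)&(2,3,2)&(2,2,2)&\Sigma\text{ a triple edge, $a$ long}\\
\Tet&(3,2,3)&(2,2,3)&&\Sigma=I\text{ a multiple edge, $a$ short}
\end{array}
\]
\end{proposition}

\begin{proof}
Suppose first that no pair satisfies (E). If no $e_i$ has three branch points, then no pair satisfies (D). All non-trivial $e_i$ then have the same two branch points, and $\F$ is not exceptional. So some $e_i$ has three branch points. Every $e_j\ne e_i$ satisfies (D) with $e_i$, and differs from it at one of these three points. Such a $j$ exists by Proposition \ref{P:dichotomy}. The point does not depend on $j$: otherwise two of the functions would differ at two points and both equal $2$ at the third, which is neither (C) nor (D). Hence all the $e_j$ equal $2$ at two points, say $0$ and $\infty$. By \eqref{E:mult}, $f$ is a square, which contradicts primitivity.

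So some pair $(i,j)$ satisfies (E). Let $k\in I$ be a third node.

In case (E3), the function $(3,2,3)$ occurs only in pairs of kind (E3). Thus $(i,k)$ is of kind (E3) if $e_k=e_j$, and $(k,j)$ is of kind (E3) otherwise. A connected Dynkin diagram has at most one multiple edge. So $k$ does not exist, and the type is $\Tet$.

In case (E2), $k$ is adjacent to neither $i$ nor $j$. Hence $e_k$ differs from $e_i$ and $e_j$, and satisfies (C) or (D) with each. Comparison with $e_j$ gives $e_k=(2,c,2)$. Comparison with $e_i$ then gives $c=2$. The type is $\Dih$.

Now assume that all pairs satisfying (E) are of kind (E1). The diagram has no triangle, so by symmetry we may suppose that $k$ is not adjacent to $i$. Assume $e_k\ne e_i$.
\begin{itemize}
\item If $(i,k)$ satisfies (C), then $e_k=(1,c,c)$ with $c\ne2$. The bound $|T_{jk}|\le2$ forces $c=1$.
\item If $(i,k)$ satisfies (D), the same bound forces $T_{ik}=\{t_1\}$. So $e_k=(c,2,2)$ with $c\ge2$, and Lemma \ref{L:pairs} for the pair $(j,k)$ gives $c=2$.
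\end{itemize}
The values $(1,1,1)$ and $(2,2,2)$ cannot both occur, since they differ at three points. Finally, each node with value $(1,2,2)$ is adjacent to each node with value $(2,1,2)$. As the diagram has no cycle, one of these two sets is a single node $a$. We conclude by exchanging $t_1$ and $t_2$ if necessary.
\end{proof}

The types $\Aff_1(I)$ and $\Aff_2(I)$ coincide. If $|\Sigma|=2$, we write $J=\{b\}$. In the types $\Aff$ with $|\Sigma|=2$, either node can serve as $a$, by exchanging $t_1$ and $t_2$. Let $E(\tau)$ be the set of exceptional foliations of type $\tau$.

By \eqref{E:mult}, the sum of the components of multiplicity $m$ in $f^{-1}(t)$ has class $\sum_{e_i(t)=m}(d_i/m)h_i$. The three special fibers are linearly dependent. In type $\Tet$ this gives an identity
\begin{equation}\label{E:tet}
u^2+v^3=\Delta^3L^2,
\end{equation}
where $u,v,\Delta,L$ have classes $6h_a+3h_b$, $4h_a+2h_b$, $4h_a$, $3h_b$. In the other types it gives
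\begin{equation}\label{E:aff}
Q\,p^2+Q'\ell^2=Q''M^2,
\end{equation}
with the following classes.
\[
\begin{array}{l|cccccc}
&\ell&p&M&Q&Q'&Q''\\ \hline
\Aff_1&h_a&\mu&h_a+\mu&2h_a+h_K&2\mu+h_K&h_K\\
\Aff_2,\ \Dih&h_a+2h_K&\mu+2h_K&h_a+\mu+2h_K&2h_a&2\mu&0
\end{array}
\]
Here $\mu=h_J$ in the types $\Aff$. In type $\Dih$ we have $\mu=3h_b$, and $Q'$ is a cube. We take $Q''=1$ when its class is zero.

\begin{lemma}\label{L:converse}
Conversely, an identity of one of these shapes whose three terms are nonzero and coprime defines an exceptional foliation of degree zero of the corresponding type.
\end{lemma}

\begin{proof}
Let $A_1,A_2$ be two of the terms, and let $f=A_1/A_2$. On the general $i$-line, $f$ has degree $d_i$. The ramification forced by the exponents already adds up to $2d_i-2$. So the ramification is exactly $e_i$. Divide $A_1dA_2-A_2dA_1$ by $A^{m-1}$ for each factor $A^m$ of the three terms. The result is a section $\omega$ of $\Omega^1_X(2h_I)$ with all $\omega_i\ne0$, so it defines a foliation of degree zero.

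Write $f=S\circ f'$ with $f'$ primitive. The ramification indices of $S$ over $t$ divide all the $e_i(t)$. Hence $S$ has at most one branch point, except possibly in type $\Tet$. There it has at most two, with indices dividing $2$ and $3$ respectively. In all cases $\deg S=1$.
\end{proof}

The form $\omega$ just constructed depends algebraically on the factors, and coprimality is an open condition. Hence $E(\tau)$ is non-empty, constructible and irreducible as soon as all its members come from one irreducible family of identities whose general member has coprime terms. We now produce such a family for every type.

\subsection{The types \texorpdfstring{$\Aff_1$ and $\Aff_2$}{Aff1 and Aff2}}
The model for \eqref{E:aff} is the identity
\begin{equation}\label{E:model}
\delta(x)\,y_0^2+\delta(y)\,x_0^2=(x_0y_1-x_1y_0)^2\qquad\text{on }\mathbb F .
\end{equation}
Multiplying it by $z_0$ gives an identity for the numerator and denominator of $\Phi_1$. Its $\SL_2$-translates give one for $\Phi_2$.

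\begin{proposition}\label{P:normalform}
Consider an identity \eqref{E:aff} with nonzero coprime terms. There are $x\in H^0(h_a)^3$, $y\in H^0(\mu)^3$ and $z\in H^0(h_K)^2$ such that $\langle x,y\rangle=0$ and
\begin{align*}
(\ell,p,Q,Q')&=\big(x_0,\ y_0,\ z_0\delta(x)+z_1x_0^2,\ z_0\delta(y)-z_1y_0^2\big)&&\text{in type }\Aff_1,\\
(\ell,p,Q,Q')&=\big(x(z),\ y(z),\ \delta(x),\ \delta(y)\big)&&\text{in types }\Aff_2\text{ and }\Dih.
\end{align*}
\end{proposition}

\begin{proof}
We work on $G/B$.

\emph{Step 1: type $\Aff_1$, and any type with $K=\emptyset$.}
Put $x_0=\ell$, $y_0=p$ and $z_0=Q''$. A component of the complete intersection $Y=\{x_0=y_0=0\}$ meets some general $S_{ij}$. Both $h_a$ and $\mu$ are then non-trivial on $S_{ij}$. So $i,j\in\Sigma$, and $z_0$ is a nonzero constant on $S_{ij}$. Thus $z_0$ is not a zero divisor on $Y$.

On the divisor $\{x_0=0\}$, which is normal by Lemma \ref{L:normal}, we have $(M/y_0)^2=Q/z_0$. So $M/y_0$ is regular there in codimension one, hence regular. As $H^1(\OO)=0$, it lifts to a section $-x_1\in H^0(h_a)$. Then $M=x_0y_1-x_1y_0$ for some $y_1\in H^0(\mu)$, and \eqref{E:aff} becomes
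\[
(Q-z_0x_1^2)\,y_0^2+(Q'-z_0y_1^2)\,x_0^2=-2z_0x_0y_0x_1y_1 .
\]
Since $x_0$ and $y_0$ are coprime, we can write
\[
Q=z_0x_1^2-x_0\xi,\qquad Q'=z_0y_1^2-y_0\xi',\qquad \xi y_0+\xi'x_0=2z_0x_1y_1 .
\]
So $x_1y_1$ vanishes on the scheme $Y$. The Koszul complex and $H^1(\OO)=0$ give $2x_1y_1=x_2y_0+x_0y_2$ for some $x_2\in H^0(h_a)$ and $y_2\in H^0(\mu)$. Then $\xi=z_0x_2-z_1x_0$ and $\xi'=z_0y_2+z_1y_0$ for some $z_1\in H^0(h_K)$. This is the required form. If $K=\emptyset$, we may take $x_2=\xi$, $y_2=\xi'$ and $z=(1,0)$, and the two forms agree.

\emph{Step 2: types $\Aff_2$ and $\Dih$.}
There is a solution by rational sections:
\[
x=(\ell,\,0,\,-Q/\ell),\qquad y=(p,\,M/\ell,\,Qp/\ell^2),\qquad z=(1,0).
\]
We make it regular by a change of frame. Put $\mathbf x=\left(\begin{smallmatrix}-x_1&-x_2\\ x_0&x_1\end{smallmatrix}\right)$, and define $\mathbf y$ likewise. Then $\det(z,\mathbf xz)=x(z)$, and
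\[
\mathbf x^2=\delta(x)=Q,\qquad \mathbf y^2=\delta(y)=Q',\qquad \mathbf{xy}+\mathbf{yx}=-\langle x,y\rangle=0 .
\]
Regard $\mathbf x$ and $\mathbf y$ as rational endomorphisms of $E_0=\OO(-h_K)\oplus\OO(h_K)$, twisted by $h_a$ and $\mu$. Regard $z$ as the inclusion of $\OO(-h_K)$. Inside the sheaf of rational sections of $E_0$, let $E$ be the reflexive hull of the sum of the images of $z$, $\mathbf xz$, $\mathbf yz$, $\mathbf{xy}z$. Then $\mathbf x$, $\mathbf y$ and $z$ are regular for $E$.

Up to sign, the six minors of these four vectors are $\ell$, $p$, $M$, $M$, $Qp$, $Q'\ell$. They are regular and coprime, so $\det E=\det E_0=\OO$. Outside $Y=\{\ell=p=0\}$, the sheaf $E$ is isomorphic to the image of the skew matrix of minors, so it depends only on them. It suffices to prove that $E$ is trivial. Indeed, the entries of $\mathbf x,\mathbf y,z$ in a global frame of determinant one are then the required sections.

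For $k\notin K$, the section $z$ has no zero on the general $k$-line. There $E$ is an extension of $\OO$ by $\OO$, hence trivial. For $k\in K$, both $\mathbf x$ and $\mathbf y$ are automorphisms of $E$ on the general $k$-line, and $\mathbf y$ exchanges the two eigenbundles of $\mathbf x$. So $E$ is trivial on this line too.

Let $S$ be a general $S_{ij}$. If $h_a$ or $\mu$ is trivial on $S$, then $\mathbf x$ or $\mathbf y$ splits $E|_S$ into two line bundles. They have degree zero on the $i$-lines and the $j$-lines, so they are trivial. Otherwise $i,j\in\Sigma$. Then $S$ lies in a general fiber of the projection that forgets the nodes of $\Sigma$. This fiber is the complete flag variety with diagram $\Sigma$, and $h_K$ is trivial on it. Step 1 gives a regular solution on the fiber with the same minors. Hence $E$ is trivial on the complement of the finite set $S\cap Y$, and therefore on $S$. By Lemma \ref{L:trivial}, $E$ is trivial.
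\end{proof}

Put
\[
\Wr(x)=\big(\Wr(x_0,x_1),\ \tfrac12\Wr(x_0,x_2),\ \Wr(x_1,x_2)\big).
\]
This triple is orthogonal, for $\langle\ ,\ \rangle$, to $x$ and to its derivative along the $a$-lines. In Proposition \ref{P:normalform} the map $x$ is non-constant on the general $a$-line, because $\ell$ and $Q$ are coprime. The triple $y$ is constant on the $a$-lines. Its entries are coprime, because $p$ and $Q'$ are. Therefore
\begin{equation}\label{E:H}
\Wr(x)=H\,y,\qquad H\in H^0\Big(\sum_jm_{aj}h_j-\mu\Big),
\end{equation}
and $H$ is the greatest common divisor of the Wronskians of $x$.

\begin{proposition}\label{P:aff}
For every star $\Sigma\subset I$, the sets $E(\Aff_1(\Sigma))$ and $E(\Aff_2(\Sigma))$ are non-empty and irreducible.
\end{proposition}

\begin{proof}
We first arrange that the class of $H$ in \eqref{E:H} is either $0$ or $h_c$ for a tail $c$.

If $\Sigma$ is a multiple edge, take $a$ to be the short node. If $\Sigma$ is a simple edge, deleting this edge cuts its connected component into two parts. One of them contains no multiple edge and no branch node of the diagram, and we take $a$ in that part. In both cases $m_{ab}=1$, and $a$ has at most one other neighbor, which is a tail.

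If $|\Sigma|\ge3$, the class is zero except in two cases. In the first, $a$ is a branch node and exactly one neighbor $c$ lies outside $\Sigma$. In the second, $a$ is long and has a short neighbor $c\in J$, with $m_{ac}=2$. In both cases the class is $h_c$, and $c$ is a tail.

If the class is zero, let $x$ range over $H^0(h_a)^3$, and put $H=1$. Otherwise Proposition \ref{P:tail}(1) shows that
\[
H=\sigma_1\wedge\dots\wedge\sigma_{k-1},\qquad x=(H\wedge s_0,\ H\wedge s_1,\ H\wedge s_2),
\]
and we let the $\sigma_r$ and $s_r$ range over $V$, subject to $H\neq0$. Put $y=\Wr(x)/H$, and let $z\in H^0(h_K)^2$ be arbitrary. By \eqref{E:model} and Proposition \ref{P:tail}(2), we obtain an irreducible family of identities \eqref{E:aff}. It accounts for all foliations of the given type.

For general parameters, each of $x$, $y$, $z$ has coprime entries, again by Proposition \ref{P:tail}. So $\psi=(x,y,z)\colon X\dashrightarrow\mathbb F\times\PP^1$ is defined along the general lines. The family of maps is stable under the transitive action of $\GL_3\times\GL_2$ on $\mathbb F\times\PP^1$. After a general translation, the images of these lines miss the common zeros of the numerator and denominator of $\Phi_1$, or of $\Phi_2$, which have codimension two. The terms of the identity are then coprime.
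\end{proof}

For $X=\mathbb F$ we recover the foliation of \cite{Kus} given by the affine group: the first integral $\delta(x)y_0^2/(\delta(y)x_0^2)$ is invariant under a Borel subgroup of $\SL_2$.

\subsection{The type \texorpdfstring{$\Dih$}{Dih}}
Here $X=G_2/B\times X'$, where $X'=X_K$. The variety $X_a$ is the adjoint variety of the Lie algebra $\g$ of type $G_2$, and $H^0(h_a)=\g$. By \eqref{E:H} we may take $y=\Wr(x)$. It remains to decide when $\delta(y)$ is a cube.

\begin{proposition}\label{P:dih}
The set $E(\Dih(\Sigma))$ is non-empty and irreducible. Its members come from triples $x\in\g^3$ such that $\zeta\mapsto x(\zeta)$, $\zeta\in\PP^1$, parametrizes a conic on the adjoint variety.
\end{proposition}

\begin{proof}
Suppose that $\xi\in\g$ vanishes at $o\in X_a$. Its derivative along the $a$-lines restricts to a binary cubic $\partial_o\xi$ on the $b$-line over $o$. Let $\g=\bigoplus_{r=-2}^2\g(r)$ be the contact grading at $o$. Then $\xi(o)=0$ means that $\xi$ has no component in $\g(-2)$, and $\partial_o\xi$ is its component in $\g(-1)\cong\operatorname{Sym}^3\C^2$. The two long roots of $\g(-1)$ give cubes, and the two short roots do not.

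Consider the set of $\xi$ such that $\partial_o\xi$ is a cube at every zero $o$ of $\xi$. It is a $G$-stable cone. It is closed, because the universal hyperplane section is flat over $\PP\g$. It contains no short root vector. It contains the long root vectors: by the Bruhat decomposition, the stabilizer of $o$ moves any of them into a root space. By Lemma \ref{L:cone}, its nonzero elements are exactly the long root vectors.

Let $x_0,x_1,x_2\in\g$ be linearly independent. They define distinct prime divisors, so $\delta(x)\ne0$. At a general point $o$, an $\SL_2$ change of the variable $\zeta$ gives $x_0(o)=x_2(o)=0$ and $x_1(o)\ne0$. On the $b$-line over $o$ we then have
\begin{equation}\label{E:cubes}
y=x_1(o)\,(-\partial_ox_0,\ 0,\ \partial_ox_2),\qquad \delta(y)=x_1(o)^2\,\partial_ox_0\,\partial_ox_2 .
\end{equation}

Suppose that $x$ comes from a foliation of type $\Dih$. The entries of $y$ are coprime, so those of $x$ are independent. The two cubics in \eqref{E:cubes} are coprime and their product is a cube, so each is a cube. The variety $\{(o,\zeta):x(\zeta)(o)=0\}$ is irreducible, since its fibers over $\PP^1$ are prime divisors. Hence $\partial_o x(\zeta)$ is a cube at all of its points. Thus $x(\zeta)$ is a long root vector for every $\zeta\ne0$, and $x$ parametrizes a conic on the adjoint variety.

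Conversely, for such a conic \eqref{E:cubes} shows that $\delta(y)$ is a cube on the general $b$-line. So it is a cube. The space of maps of a given degree from $\PP^1$ to a rational homogeneous variety is irreducible \cite{Tho}. Letting $z\in H^0(h_K)^2$ vary, we get an irreducible family of identities.

Finally, take the conic of nilpotent elements in the $\mathfrak{sl}(2)$ of a long root. The Lie bracket $[x_0,x_2]$ is then a nonzero multiple of $x_1$, so it has a nonzero component in $\g(-2)$. Hence the two cubes in \eqref{E:cubes} are linearly independent. So $\delta(y)\neq0$, and the entries of $y$ are coprime. For general $\zeta\in\C^2$, the sections $\delta(x)y(\zeta)^2$ and $\delta(y)x(\zeta)^2$ are therefore coprime on $G_2/B$. The second one is nonzero for every $\zeta\ne0$. It follows that the terms of the identity are coprime on $G_2/B\times X'$ for general $z$.
\end{proof}

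\subsection{The type \texorpdfstring{$\Tet$}{Tet}}
Here $I=\{a,b\}$ with $a$ short, and we may assume that $G$ is simple. Write binary cubics as $x_0\zeta_0^3+3x_1\zeta_0^2\zeta_1+3x_2\zeta_0\zeta_1^2+x_3\zeta_1^3$. The invariant symplectic form is $x_0\wedge x_3-3x_1\wedge x_2$, and the discriminant is
\[
\Delta(x)=x_0^2x_3^2-6x_0x_1x_2x_3+4x_0x_2^3+4x_1^3x_3-3x_1^2x_2^2 .
\]
The group $\SL_2$ is transitive on $\{\Delta\ne0\}\subset\PP^3$. On the line $(\lambda+r_0,r_1,r_2,\lambda-r_0)$ through the point $(1,0,0,1)$, the discriminant is
\[
\lambda^4-(2r_0^2+6r_1r_2)\lambda^2+4(r_1^3+r_2^3)\lambda+r_0^4+6r_0^2r_1r_2+4r_0(r_2^3-r_1^3)-3r_1^2r_2^2 .
\]
Its quadratic invariant is
\begin{equation}\label{E:i2}
\iota_2=\tfrac43\,r_0\,(r_0^3+6r_0r_1r_2-3r_1^3+3r_2^3).
\end{equation}
The cubic factor defines a smooth plane curve. The isotropic lines are those with $r_0=0$. For them, evaluating $\He$ and $\Phi_3$ at $(1,0,0,1)$, we find
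\begin{equation}\label{E:i3}
\iota_3=-(r_1^3-r_2^3)^2,\qquad \He=-r_1r_2,\qquad \Phi_3=\frac{r_1^3r_2^3}{(r_1^3-r_2^3)^2}.
\end{equation}
So on $\Sp_4/B$ we have $\iota_2=0$, and $\iota_3$ is a square. The classical syzygy of the binary quartic then reads $u^2+4\He^3=-\iota_3\Delta^3$, where $u$ is the sextic covariant. This is an identity of shape \eqref{E:tet} on $\Sp_4/B$. Its terms are coprime, by \eqref{E:i3} and because a quartic with distinct roots is coprime to its Hessian.

The node $a$ has at most one neighbor $c\ne b$, and $c$ is then a tail. Let $\mathcal X$ be the set of linearly independent quadruples $x\in H^0(h_a)^4$ such that
\begin{equation}\label{E:isotropic}
\Wr(x_0,x_3)=3\Wr(x_1,x_2)
\end{equation}
and such that, if $c$ exists, the Wronskians have a common factor $H\in H^0(h_c)$. Put $H=1$ if $c$ does not exist. For $x\in\mathcal X$, the quotients $y=\Wr/H$ are sections of $h_b$. They are not all proportional, since the image of $x$ is not a line. So they are coprime, and they are the Pl\"ucker coordinates of the images of the $a$-lines. We obtain a map $\psi=(x,y)\colon X\dashrightarrow\Sp_4/B$.

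\begin{proposition}\label{P:tetmodel}
Every foliation of type $\Tet$ has a first integral $\Phi_3\circ\psi$ with $x\in\mathcal X$.
\end{proposition}

\begin{proof}
\emph{Step 1: the section $\Delta$ in \eqref{E:tet} is the discriminant of a binary cubic $x\in H^0(h_a)^4$.}
Consider the equation $\tau^3+3v\tau+2u=0$, whose discriminant is $-108\Delta^3L^2$. It is irreducible over the general $a$-line. Indeed, a root would be a quadratic form $\tau$ with
\[
4\Delta^3L^2=(\tau^2+v)^2(\tau^2+4v).
\]
The quartic $\tau^2+4v$ would have odd order, hence order one, at each of the four zeros of $\Delta$. Then $\tau^2+v$ would vanish there as well, and so would $v$. This contradicts coprimality.

Normalize the triple cover of $G/B$ defined by the equation. Since $v$ is coprime to $\Delta L$, the result is simply branched along $\{\Delta=0\}$ and unramified over the generic points of $\{L=0\}$. By purity it is \'etale over $\{\Delta\ne0\}$. The fibers of $G/B\to X_a$ are simply connected, so the cover comes from $X_a$. Let $\mathcal T$ be its sheaf of trace-zero functions, a reflexive sheaf of rank two with $c_1(\mathcal T)=-2h_a$. Put $E=\mathcal T(h_a)$.

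Over the general $a$-line the cover is connected with four simple branch points. So it is rational, and $\mathcal T$ restricts to $\OO(-1)^2$. Over a general $S=S_{ia}$ the cover is a normal surface $S'$, fibered over $\PP^1$ in rational curves. Thus $h^1(\OO_{S'})=0$, and Riemann--Roch gives
\[
1\le\chi(\OO_{S'})=1+2\chi(\OO_S(-h_a))-c_2(E)\cdot S=1-c_2(E)\cdot S .
\]
The other lines and surfaces are contracted in $X_a$. By Lemma \ref{L:trivial}, $\mathcal T\cong\OO(-h_a)^2$. By \cite{Mir}, a flat triple cover is given by a section of $\operatorname{Sym}^3\mathcal T^*\otimes\det\mathcal T$ whose discriminant defines the branch divisor. This section is the required cubic $x$.

\emph{Step 2: $x$ belongs to $\mathcal X$.}
On the general $a$-line, $f$ is the quotient by a tetrahedral group, and $\Delta$ vanishes on an orbit of four points. Such a quartic has $\iota_2=0$, and its Hessian vanishes on the other orbit of four points. Hence, up to a fixed M\"obius transformation, $f$ is the value of $\He^3/(\iota_3\Delta^3)$ on the image under $x$ of the pointed $a$-line.

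Let $i$ be a neighbor of $a$. A general $S_{ia}$ maps to a plane in $X_a$, and its $i$-line maps to a general point $o$. On this plane $x$ is a linear map of rank two or three. If the rank is two, all rulings map into one line, and $f$ is constant on the $i$-line. If the rank is three, the rulings map to a pencil of lines through $x(o)$ on which $\iota_2=0$. By \eqref{E:i2} this is the pencil of isotropic lines, and by \eqref{E:i3} $f$ is not constant on the $i$-line.

Since $b\in I$ and $c\notin I$, the rank is three for $i=b$ and two for $i=c$. The first fact gives \eqref{E:isotropic}. It also shows that the image of $x$ contains the moving plane $x(o)^\perp$, so the $x_r$ are independent. The second fact says that the Wronskians are proportional along the $c$-lines. So their greatest common divisor has class $h_c$.
\end{proof}

\begin{proposition}\label{P:tet}
The set $E(\Tet)$ is non-empty and irreducible.
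\end{proposition}

\begin{proof}
For $x\in\mathcal X$, the model identity pulls back under $\psi$ to an identity \eqref{E:tet}. The set $\mathcal X$ is stable under $\Sp_4$, and after a general translation the terms are coprime, as in Proposition \ref{P:aff}. So it suffices to show that $\mathcal X$ is non-empty and irreducible. We use Bourbaki's numbering.

\emph{Type $G_2$.} Here $H^0(h_a)=\C^7$. The kernel of $\Wr\colon\bigwedge^2\C^7\to H^0(h_b)$ is a copy of $\C^7$, formed by the contractions of the invariant $3$-form. The condition on $x$ is that $x_0\wedge x_3-3x_1\wedge x_2$ be an element of rank four of this kernel. The contraction with a nonzero vector has rank four if the vector is isotropic, and rank six otherwise. So $\mathcal X$ is a principal $\Sp_4$-bundle over the cone of nonzero isotropic vectors.

\emph{Types $C_n$ and $F_4$.} By Proposition \ref{P:tail} and \eqref{E:geom}, we have $x(\Lambda)=s(\Lambda\cap W)$ for a surjective linear map $s\colon W\to\C^4$. (For $C_2$, take $W=\C^4$.) The variety $X_b$ parametrizes subspaces $\Lambda'$ of one dimension more, and an $a$-line is a pencil of hyperplanes in some $\Lambda'$. So \eqref{E:isotropic} says that
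\[
\kappa=s_0\wedge s_3-3s_1\wedge s_2
\]
vanishes on $\Lambda'\cap W$ for general $\Lambda'\in X_b$.

In type $C_n$, the space $W\subset\C^{2n}$ has dimension $n+2$, so the symplectic form has rank at least four on it. The isotropic $2$-planes of $W$ form a prime divisor in the Grassmannian. The general one meets $W^\perp$ trivially, so it lies in a Lagrangian subspace $\Lambda'$ transverse to $W$. Hence $\kappa$ is proportional to the symplectic form on $W$. This means that $W$ is coisotropic and that $s$ induces a conformally symplectic isomorphism $W/W^\perp\to\C^4$. Such pairs $(W,s)$ form one orbit of $\Sp_{2n}\times\C^*$, and each gives an element of $\mathcal X$.

In type $F_4$, the space $V$ has dimension $26$, we have $H=\sigma\in V$, and $\bigwedge^2V=H^0(h_a)\oplus\g$. The subspaces $\Lambda'\cap W$ with $\Lambda'\not\subset W$ form a non-empty open subset of $Z=\{\Lambda\subset W\}$. By Proposition \ref{P:tail}(1), $Z$ is integral and the image of $\kappa$ in $H^0(h_a)$ lies in $\sigma\wedge V$. Thus $\kappa\equiv\xi$ modulo $\sigma\wedge V$, for some nonzero $\xi\in\g$ of rank at most six. Long root vectors have rank $6$ on $V$, and short root vectors have rank $10$. By Lemma \ref{L:cone}, $\xi$ is a long root vector. Since its rank drops to four modulo $\sigma$, the vector $\sigma$ lies in its image.

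Conversely, such a pair $(\xi,\sigma)$, together with an expression $\xi\equiv s_0\wedge s_3-3s_1\wedge s_2$ modulo $\sigma$, gives an element $x=\sigma\wedge s$ of $\mathcal X$. Its entries are independent because $\g$ has no element of rank two. These data form a principal $\Sp_4$-bundle over an irreducible variety.

\emph{Type $B_n$, $n\ge3$.} Here $a=n$ and $b=n-1$, and we use $\Sp_4/B=\SO_5/B$. The map $y\colon X_b\dashrightarrow Q^3\subset\PP^4$ sends the $b$-lines to lines whose Pl\"ucker coordinates are the quadratic monomials in $x$. So $y$ determines $x$ up to a scalar. The Wronskians of $y$ along the $b$-lines have class $2h_a+h_{n-2}$, so their greatest common divisor has class $h_{n-2}$. Proposition \ref{P:tail}, applied at the node $b$, gives $y(\Lambda)=s(\Lambda\cap W)$, where $W\subset\C^{2n+1}$ has dimension $n+3$ and $s\colon W\to\C^5$ is linear.

The quadratic form has rank at least five on $W$. Every isotropic vector of $W\setminus W^\perp$ lies in some $\Lambda\in X_b$ transverse to $W$. So the equation of $Q^3$ pulls back to a multiple of the quadratic form of $W$. This multiple is nonzero, since otherwise $y$ would map into a line and $x$ would be constant. Hence $W$ is coisotropic, and $s$ induces a conformal isomorphism $W/W^\perp\to\C^5$. Such pairs form one orbit of $\SO_{2n+1}\times\C^*$.

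Conversely, intersecting flags with such a $W$ and reducing modulo $W^\perp$ gives a dominant map $(x,y)\colon X\dashrightarrow\SO_5/B$, with $y$ of class $h_b$. By Proposition \ref{P:tail}(2), twice the class of $x$ is at most $2h_a$. So $x$ has class $h_a$ and lies in $\mathcal X$.
\end{proof}

Projections from Lagrangian Grassmannians onto $Q^3$ were used in \cite{BKM} to construct foliations of degree one.

\begin{proof}[Proof of Theorem \ref{T:models}]
Combine Propositions \ref{P:dichotomy}, \ref{P:types}, \ref{P:normalform} and \ref{P:tetmodel}.
\end{proof}

\section{The irreducible components}\label{S:comp}

We have shown that $\Fol(X,2h_I)$ is the union of the non-empty closed irreducible sets $\Log(\pi)$ and $\overline{E(\tau)}$. The sets $\overline{E(\tau)}$ are the components named in items (2)--(4) of Theorem \ref{T:main}. It remains to check that there is no inclusion between two of these sets.

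\begin{lemma}\label{L:limit}
Let $\F\in\overline{E(\tau)}$, let $i\ne j$ be in $I$, and let $n$ be the value of $n_{ij}$ for the type $\tau$. On the general $j$-line there is an effective divisor $D$ of degree $n$ such that the poles of $q_{ij}(\F)$ are bounded by $2D$. At each reduced point of $D$ there is a double pole, whose exponent is that of the corresponding pole for the type $\tau$.
\end{lemma}

\begin{proof}
Choose $\F_s\in E(\tau)$ converging to $\F$, and a point of $G/B$ at which $\omega_i$ and $\omega_j$ are nonzero. The same holds for $\F_s$ when $s$ is large. Near this point the charts, and hence $q_{ij}$, vary continuously with the foliation. On the $j$-line through the point, write $q_{ij}(\F_s)=A_s/B_s^2$. Here $B_s$ is a binary form of degree $n$, and $A_s$ is a section of $K_{\PP^1}^2(2n)$. After rescaling and passing to a subsequence, $B_s$ converges to some $B_\infty\ne0$. Then $A_s$ converges on an open set, hence everywhere. Take $D=\{B_\infty=0\}$ and use \eqref{E:exponent}.
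\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Proposition \ref{P:dichotomy}, no $E(\tau)$ meets a set $\Log(\pi)$. Three cases remain.

\emph{The sets $\overline{E(\tau)}$.} Let $\F\in E(\tau')\cap\overline{E(\tau)}$. We show that $\tau'=\tau$. By Lemma \ref{L:limit}, $n_{ij}(\tau')\le n_{ij}(\tau)$, and in case of equality the exponents agree. Let $(i,j)$ be a pair satisfying (E) for $\tau'$, ordered so that $m_{ji}=1$. Then $n_{ji}(\tau')=3$, so $n_{ji}(\tau)=3$ by \eqref{E:key}. Thus the pair satisfies (E) for $\tau$ as well. The exponents in the cases (E1), (E2), (E3) are
\[
(\tfrac12,\tfrac12,2),\qquad(\tfrac12,\tfrac12,\tfrac23),\qquad(\tfrac23,\tfrac23,\tfrac23),
\]
so the case is the same for both types.

The star of a type is the union of its pairs satisfying (E). Hence the star of $\tau'$ is contained in that of $\tau$. The star is also the set of $k$ such that $e_k=e_i$ or $e_k=e_j$, and these equalities pass from $\tau$ to $\tau'$. So the stars coincide. Finally, for $k\in K$ we have $n_{ak}=2$ in both $\Aff_1$ and $\Aff_2$, with exponents $\frac12$ and $2$ respectively. Hence $\tau'=\tau$.

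\emph{The set $\Log(\{I\})$.} Its general member is a Lefschetz pencil in the very ample system $|h_I|$. Since $\dim X\ge3$, all members of this pencil are prime divisors. So every invariant prime divisor has class $h_I$. On the other hand, the members of any other $\Log(\pi)$, or of any $E(\tau)$, leave invariant an effective divisor of a fixed nonzero class that has degree zero on some family of lines. This follows from \eqref{E:log} and \eqref{E:mult}. The property is closed, and it fails for the Lefschetz pencil. So $\Log(\{I\})$ is contained in none of the other sets.

\emph{The sets $\Log(\pi)$ with at least two blocks.} Let $\F$ be a general member, with closed form $\eta$. Choose $i\in J$ and $j\in J'$ in distinct blocks, with $m_{ij}\le1$. By \eqref{E:chart}, $q_{ij}$ is a nonzero multiple of $\eta^2$. On the general $j$-line it has two poles, with exponent $\pm r_{J'}/r_J$. If $\F\in\overline{E(\tau)}$, the divisor $D$ of Lemma \ref{L:limit} has degree at most three, by \eqref{E:key}. So one of the two poles is a reduced point of $D$, and $r_{J'}/r_J$ lies in a fixed finite set. This is false for general $\F$.

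Suppose finally that $\F\in\Log(\pi')$, with closed form $\eta'$. By \eqref{E:chart}, nodes in the same block of $\pi'$ induce the same structure, while nodes in different blocks of $\pi$ do not. So $\pi'$ refines $\pi$. Moreover, $q_{ij}$ is a constant multiple of $(\eta')^2$, so $\eta'$ is proportional to $\eta$. The components of the polar divisor of $\eta$ have classes $h_J$ with $J\in\pi$. The polar divisor of $\eta'$ contains a divisor of class $2h_{J''}$ for each $J''\in\pi'$. Therefore $\pi'=\pi$.
\end{proof}

\end{document}
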